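# A short proof of the Intuitionistic Determinacy Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veldman proved that, over the weak intuitionistic system BIM, Brouwer's Fan Theorem is equivalent to the Intuitionistic Determinacy Theorem. We give a short, self-contained proof. The Fan Theorem is used only to obtain a modulus of uniform continuity. The strategy then comes from one backward induction, carried out on the bits of the opponent's strategy rather than on the moves of the game. The construction also recovers a suitable strategy of the opponent from the play by a 1-Lipschitz map.

## 1. The theorem and what is new

### Setting

We work in BIM [V13, §2]. This is intuitionistic arithmetic with full induction and with variables for functions $\omega\to\omega$, which are closed under composition, pairing, primitive recursion and terminating search.

We write $c\sqsubseteq x$ if $c$ is a prefix of the finite or infinite sequence $x$. The prefix of length $k$ is $x|k$, and $x=_k y$ means $x|k=y|k$. Juxtaposition denotes concatenation.

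Finite sequences of natural numbers are coded bijectively by numbers, as in [V13, §13.1]. The code of $c$ is $\#c$, and $p_j$ is the sequence with code $j$. A proper prefix has a smaller code. Hence $\#\varnothing=0$ and $\#c\ge|c|$.

Players I and II move alternately. Player I begins and plays natural numbers, and II plays bits. So a *play* is an element $\gamma$ of $(\omega\times2)^\omega$, and a *position* is a finite prefix of a play. A play *follows*

- a strategy $\sigma\in\omega^\omega$ of I if $\gamma(k)=\sigma(\#(\gamma|k))$ for all even $k$;
- a strategy $\tau\in2^\omega$ of II if $\gamma(k)=\tau(\#(\gamma|k))$ for all odd $k$.

A *continuous map* $\varphi:2^\omega\to\omega^\omega$ is given by an enumeration of pairs $(s,t)$ of finite sequences, each asserting that $s\sqsubseteq\tau$ implies $t\sqsubseteq\varphi(\tau)$. For all $\tau$ and $k$, some enumerated pair must satisfy $s\sqsubseteq\tau$ and $|t|\ge k$. A *modulus* for $\varphi$ is a function $m$ such that
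$$\tau=_{m(k)}\tau'\quad\Longrightarrow\quad\varphi(\tau)=_k\varphi(\tau').$$
An *anti-strategy* is a continuous map $\varphi$ such that, for every $\tau$, the value $\varphi(\tau)$ is a play following $\tau$.

A set $B$ of binary strings is a *bar* if every element of $2^\omega$ has a prefix in $B$. It is *uniform* if, for some $N$, every element of $2^\omega$ has a prefix in $B$ of length at most $N$. The *Fan Theorem* FT says that every decidable bar is uniform. Here "decidable" means given by a characteristic function.

**Theorem 1 (Veldman).** *The following are equivalent in BIM.*

1. *FT.*
2. *For every anti-strategy $\varphi$, player I has a strategy $\sigma$ such that every play following $\sigma$ equals $\varphi(\tau)$ for some $\tau\in2^\omega$.*
3. *Statement 2 holds for anti-strategies with values in $2^\omega$.*

Statement 2 is the Intuitionistic Determinacy Theorem. Call a set $X$ of plays *weakly determinate* if, whenever some anti-strategy takes all its values in $X$, player I has a strategy all of whose plays lie in $X$. Statement 2 implies that every set is weakly determinate. The converse follows by taking $X$ to be the range of $\varphi$. Statement 3 is the corresponding assertion for games in Cantor space.

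### Previous proofs

The equivalence of 1 and 2 is [V13, Theorem 9.10]. That paper refers to [V81, Chapter 16] and [V09] for earlier versions, which I have not consulted. See also the survey [V21, §14]. I compare with [V13], the most recent proof known to me.

Classically, statement 2 follows from the Gale–Stewart theorem [GS53], because the range of $\varphi$ is closed. That argument is not available in BIM + FT. It decides which positions are losing, and it uses weak König's lemma to find a preimage of a point in the closure of the range.

Veldman's constructive proof has five steps.

1. It defines "safe conjectures" about II's strategy and shows, using FT, that safety is decidable.
2. It shows that, against each strategy of II, a safe conjecture can eventually be lengthened.
3. It applies determinacy of open games to force such a lengthening. This is proved separately, from determinacy of finite games and a simulation of $(\omega\times2)^\omega$ in $2^\omega$ [V13, 9.3 and 9.7–9.9].
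4. It uses FT again to make the resulting strategies finite.
5. It splices these strategies together and verifies that the conjecture grows infinitely often.

### What is new

We replace these steps by one lemma about arbitrary uniformly continuous maps (Lemma 3) and an explicit formula for $\sigma$. No safety predicate, auxiliary determinacy theorem or splicing is needed. The result is also sharper.

**Theorem 2 (BIM).** *Let $\varphi$ be an anti-strategy with a modulus. There are a strategy $\sigma$ of I and a map $r$ from plays to $2^\omega$ such that*
$$\varphi(r(\gamma))=\gamma\quad\text{for every play }\gamma\text{ following }\sigma,$$
*and $r(\gamma)|k$ depends only on $\gamma|k$.*

Thus the conjecture grows at every move, however large the modulus is.

The idea that I maintains a growing conjecture about II's strategy is Veldman's. Backward induction in infinite games as a limit of finite truncations appears in Fudenberg and Levine [FL83]. Our recursion has the shape of the products of selection functions of Escardó and Oliva [EO10]. The new ingredients are to run it over the bits of II's strategy and to use the selection rule of §2. The converse in §4 is a direct and shortened form of Veldman's argument [V13, Lemmas 5.3(ii) and 9.7]. No result of these papers is used below.

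## 2. The completion lemma

For $x,y\in\omega^\omega$ and a finite sequence $p$, define
$$[x,y]_p=\begin{cases}y&\text{if some prefix of $p$ is a prefix of $x$ but not of $y$,}\\ x&\text{otherwise.}\end{cases}$$
In words: *choose the sequence that leaves $p$ first*, and choose $x$ in a tie. The case distinction is decidable. The rule has two properties.

**(A)** *If $p\sqsubseteq[x,y]_p$, then $p\sqsubseteq x$ and $p\sqsubseteq y$.*

In the first case of the definition, $p$ is not a prefix of the chosen sequence $y$. So we are in the second case. Then $p\sqsubseteq x$, and therefore also $p\sqsubseteq y$.

**(B)** *If $x=_kx'$ and $y=_ky'$, then $[x,y]_p=_k[x',y']_p$.*

If $x=_ky$, all four sequences agree below $k$. Otherwise let $l<k$ be the first index at which $x$ and $y$ differ. The rule chooses $y$ exactly when $x|(l+1)\sqsubseteq p$. The pair $x',y'$ gives the same $l$ and the same test, so the same side is chosen.

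Given a function $b:2^{<\omega}\to\{0,1\}$, the *completion* $u^*\in2^\omega$ of a binary string $u$ is obtained by starting from $u$ and repeatedly replacing the current string $v$ by $v\,b(v)$. Clearly
$$u\sqsubseteq v\sqsubseteq u^*\quad\Longrightarrow\quad v^*=u^*.\tag{1}$$

If $u$ is an initial segment of a strategy, then the next bit is the one attached to the sequence $p_{|u|}$. We choose $b$ so that each bit steers the value of $\varphi$ away from its own sequence whenever it can.

**Lemma 3.** *Let $\varphi:2^\omega\to\omega^\omega$ be continuous with a modulus $m$. There is a function $b$ such that, for every binary string $u$,*
$$p_{|u|}\sqsubseteq\varphi(u^*)\quad\Longrightarrow\quad p_{|u|}\sqsubseteq\varphi((u0)^*)\ \text{ and }\ p_{|u|}\sqsubseteq\varphi((u1)^*).$$

*Proof.* Define
$$F_0(u)=\varphi(u0^\omega),\qquad F_{d+1}(u)=[F_d(u0),F_d(u1)]_{p_{|u|}}.$$
By induction on $d$, each $F_d(u)$ is the value of $\varphi$ at some extension of $u$. We claim that
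$$F_e(u)=_kF_d(u)\qquad\text{whenever }e\ge d\text{ and }|u|+d\ge m(k).\tag{2}$$
We use induction on $d$. For $d=0$, both sides are values of $\varphi$ at extensions of $u$, and $|u|\ge m(k)$. For the induction step, apply the hypothesis to $u0$ and $u1$ and use (B).

By (2), the sequences $F_d(u)$ converge to the sequence $F(u)$ given by $F(u)(k)=F_{m(k+1)}(u)(k)$. Moreover, (2) remains true with $F$ in place of $F_e$. By (B), the recursion passes to the limit:
$$F(u)=[F(u0),F(u1)]_{p_{|u|}}.\tag{3}$$

Let $b(u)$ be the side chosen in (3), so that $F(u)=F(u\,b(u))$. Given $k$, take $v$ with $u\sqsubseteq v\sqsubseteq u^*$ and $|v|\ge m(k)$. Then
$$F(u)=F(v)=_kF_0(v)=\varphi(v0^\omega)=_k\varphi(u^*).$$
Hence $F(u)=\varphi(u^*)$ for every $u$. The lemma now follows from (3) and (A). ∎

## 3. The strategy

Player I conjectures that II is using a strategy $u^*$, and plays along $\varphi(u^*)$. When II moves, I records the move as the next bit of $u$ and completes again.

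*Proof of Theorem 2.* Take $b$ from Lemma 3. For each position $c$, define a binary string $u_c$ of length $\#c$ by
$$u_\varnothing=\varnothing,\qquad u_{ca}=\begin{cases}u_c^*\,|\,\#(ca)&\text{if $|c|$ is even,}\\ (u_ca)^*\,|\,\#(ca)&\text{if $|c|$ is odd.}\end{cases}$$
Since $\#(ca)>\#c$, the string $u_{ca}$ properly extends $u_c$. By (1), its completion is $u_c^*$ in the first case and $(u_ca)^*$ in the second.

For positions $c$ of even length, put
$$\sigma(\#c)=\varphi(u_c^*)(|c|),$$
and let $\sigma$ be $0$ elsewhere. For a play $\gamma$, put
$$r(\gamma)=\bigcup_k u_{\gamma|k}.$$
As $|u_{\gamma|k}|\ge k$, this is an element of $2^\omega$ whose first $k$ bits depend only on $\gamma|k$.

Let $\gamma$ follow $\sigma$. We prove by induction that
$$c\sqsubseteq\varphi(u_c^*)\qquad\text{for every finite }c\sqsubseteq\gamma.\tag{4}$$
This is trivial for $c=\varnothing$. Suppose it holds for $c$, and let $ca\sqsubseteq\gamma$.

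- If $|c|$ is even, then $a=\varphi(u_c^*)(|c|)$. So $ca\sqsubseteq\varphi(u_c^*)=\varphi(u_{ca}^*)$.
- If $|c|$ is odd, put $\tau=(u_ca)^*=u_{ca}^*$. Since $p_{|u_c|}=c$, Lemma 3 gives $c\sqsubseteq\varphi(\tau)$. The play $\varphi(\tau)$ follows $\tau$, and $\tau(\#c)=a$. So $ca\sqsubseteq\varphi(\tau)$.

This proves (4). Now, given $k$, take $c\sqsubseteq\gamma$ with $|c|\ge\max(k,m(k))$. Both $r(\gamma)$ and $u_c^*$ extend $u_c$, whose length is at least $m(k)$. Therefore
$$\varphi(r(\gamma))=_k\varphi(u_c^*)=_k\gamma.$$
Hence $\varphi(r(\gamma))=\gamma$. ∎

*Proof of 1 ⇒ 2 in Theorem 1.* Let $\varphi$ be an anti-strategy. Let $B_k$ consist of the binary strings $u$ for which one of the first $|u|$ enumerated pairs $(s,t)$ satisfies $s\sqsubseteq u$ and $|t|\ge k$. This is a bar, it is closed under extension, and it is decidable uniformly in $k$.

By FT, there is $n$ such that $B_k$ contains every binary string of length $n$. This condition on $k$ and $n$ is decidable, so search gives a function $m(k)$ returning the least such $n$. Then $m$ is a modulus for $\varphi$, and Theorem 2 applies. ∎

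The implication 2 ⇒ 3 is trivial.

## 4. The converse

*Proof of 3 ⇒ 1 in Theorem 1.* Let $B$ be a decidable bar. Say that a binary string $s$ *reaches* $n$ if it is a prefix of a binary string of length $n$ that has no prefix in $B$. This is decidable, and $B$ is uniform exactly when $\varnothing$ fails to reach some $n$. For a bit $i$, let $W(s,i)$ be the statement

> $B$ is uniform, or there is $n>|s|$ such that $s$ reaches $n$ and $si$ does not.

We need two facts.

**(C)** *If $W(s,0)$ and $W(s,1)$, then $B$ is uniform.*

It suffices to exclude the case in which both hold by the second alternative, with witnesses $n_0$ and $n_1$. In that case $s$ reaches $\max(n_0,n_1)$, and hence so does $si$ for some $i$. Then $si$ reaches $n_i$, a contradiction.

**(D)** *From any $g:2^{<\omega}\to\{0,1\}$ one can compute a string $s$ with $W(s,g(s))$.*

Put $s_0=\varnothing$ and $s_{j+1}=s_j\,g(s_j)$. Since $B$ is a bar, we can find the least $n$ with $s_n\in B$. Then $s_n$ does not reach $n$. If $s_0$ does not reach $n$ either, then $B$ is uniform and we take $s=\varnothing$. Otherwise take $s=s_j$ for the largest $j<n$ such that $s_j$ reaches $n$.

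We now define a game. Say that I *asks* the binary string $s$ if his first nonzero move is at index $2\#s$. The next move of II is the *answer*. Let $X$ be the set of plays in which I asks some $s$ and receives an answer $i$ with $W(s,i)$.

Given $\tau$ and $s$, let $\gamma_s^\tau$ be the play in which II follows $\tau$, while I plays $1$ at index $2\#s$ and $0$ at all other even indices. Let $g_\tau(s)$ be the answer in this play. Apply (D) to $g_\tau$ to obtain $s$, and set $\varphi(\tau)=\gamma_s^\tau$. Each entry of this play is found by a terminating computation from $\tau$ and $B$. So $\varphi$ is an anti-strategy with values in $X\cap2^\omega$.

By statement 3, player I has a strategy $\sigma$ all of whose plays lie in $X$. Take one such play, and let $c$ be its prefix ending with the move by which I asks a string $s$. Both $c0$ and $c1$ extend to plays following $\sigma$, and in both of them I asks the same $s$. Hence $W(s,0)$ and $W(s,1)$. By (C), $B$ is uniform. ∎

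This completes the proof of Theorem 1.

**Formalization in BIM.** Two points deserve a comment.

First, Lemma 3 needs no recursion on infinite sequences. Put $w_0(u)=u$ and $w_{d+1}(u)=w_d(ui)$, where $i$ is the side chosen in
$$[\varphi(w_d(u0)0^\omega),\ \varphi(w_d(u1)0^\omega)]_{p_{|u|}}.$$
Then $F_d(u)=\varphi(w_d(u)0^\omega)$. Computing the finite string $w_d(u)$ amounts to filling in a finite binary tree from its leaves. This is primitive recursive in the function $(v,k)\mapsto\varphi(v0^\omega)(k)$, which exists by search. Consequently $F$, $b$, $c\mapsto u_c$ and $\sigma$ are primitive recursive in that function and $m$.

Second, the map $\varphi$ of this section is coded by the pairs $(u,t)$, where $t$ is the output produced in $|u|$ steps of its computation using only the bits in $u$.

## 5. Open games and Kleene's Alternative

The companion results on open games [V13, Theorem 9.9] are an ingredient of Veldman's proof. Here the following case of them is a consequence.

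*Kleene's Alternative* says that some decidable bar is not uniform. A set of plays is *open* if it consists of the plays having a prefix in some decidable set of positions. Call it *unavoidable* if every strategy of II is followed by some play in it.

**Corollary 4 (BIM).** *Consider either the game in $(\omega\times2)^\omega$ or the game in $2^\omega$. Then FT holds if and only if I has a winning strategy for every unavoidable open set. Kleene's Alternative holds if and only if there is an unavoidable open set for which I has no winning strategy.*

*Proof.* The set $X$ of §4 is open, since $W(s,i)$ asserts the existence of a number with a decidable property. So §4 associates to every decidable bar $B$ an unavoidable open set $X$ such that, if I has a winning strategy for $X$, then $B$ is uniform.

Conversely, let $X$ be an unavoidable open set, given by a decidable set $D$ of positions. Whether a position $c$ is consistent with $\tau$ depends only on $\tau|\#c$. Let $B$ consist of the binary strings $u$ such that some $c\in D$ with $\#c\le|u|$ is consistent with $u$. This is a decidable bar.

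Suppose $B$ is uniform with bound $N$. Given $\tau$, take the consistent $c\in D$ of least code, so that $\#c\le N$. Continue it with I playing $0$ and II following $\tau$. This defines an anti-strategy with values in $X$.

All moves in its values are bounded by a number $M\ge1$ computable from $N$. Its first $k$ moves therefore depend only on $\tau|N$ and on the values of $\tau$ at the finitely many sequences of length less than $k$ with entries at most $M$. So it has a modulus, and Theorem 2 gives I a winning strategy for $X$.

Both equivalences follow from these two constructions. ∎
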